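\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coroll}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\claw}{\xrightarrow{d}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\re}{Re}

\title{Limit laws of iterated composition schemes:\\ Dirichlet-stable distributions and the complete list\\ for context-free classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single critical composition scheme leads to Mittag-Leffler, stable, Gaussian, or Boltzmann limit laws. We determine what happens when algebraic schemes are added, multiplied, nested, and made recursive in an arbitrary way. Under an aperiodicity condition, every additive parameter splits asymptotically into finitely many phases. Each phase has a Boltzmann limit or a continuous limit in one family, the Dirichlet-stable distributions.

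For context-free specifications (positive polynomial systems) we need neither aperiodicity nor strong connectivity, and we obtain the exact list of limit laws. The only scales of fluctuation are $n,n^{1/2},n^{1/4},n^{1/8},\dots$ and $1$. The continuous laws are encoded by nested square roots, and every law on the list occurs for suitable weights. The list includes laws with no mean, which already appear for forests of supertrees.
\end{abstract}

\section{Introduction}

Most combinatorial classes are described by several equations at once. A bridge splits into arches, which split into smaller arches. A planar map is a block carrying a smaller map in each corner. A word of a context-free language is derived through many nonterminals. If $z$ marks the size and $u$ an additive parameter, one gets a system
\begin{equation}\label{system}
y_i=P_i(z,u,y_1,\dots,y_q),\qquad 1\le i\le q,
\end{equation}
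with nonnegative coefficients. Put $F=y_1$ and $f_n=[z^n]F(z,1)$. A central task of analytic combinatorics~\cite[Ch.~IX]{FS} is to find the limit law of the random variable $X_n$ given by
\[
\mathbb P\{X_n=k\}=\frac{[z^nu^k]F(z,u)}{f_n}.
\]
The answer is known for systems of a few particular shapes.
\begin{itemize}
\item For a strongly connected nonlinear polynomial system, the law is Gaussian, apart from degenerate cases. This is Drmota's part~\cite{Drmota} of the Drmota--Lalley--Woods theorem.
\item For linear systems with several dominant components, Goldwurm and Lonati~\cite{GL} found piecewise polynomial densities.
\item For one critical composition $G(uH(z))$ with singular exponents $3/2$, Banderier, Flajolet, Schaeffer, and Soria~\cite{BFSS} found the map-Airy law.
\item For $G(uH(z))M(z)$, where $H$ has singular exponent in $(0,1)$, Banderier, Kuba, and Wallner~\cite{BKW} found the three-parameter Mittag-Leffler law, Boltzmann laws, and their mixtures. They also treated products of such schemes. Stufler~\cite{Stufler} gave a phase diagram for one composition under regular variation, which Baeriswyl and Stufler~\cite{BS} extended to index one.
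\end{itemize}

A general system has many strongly connected components, and any number of them may be singular at the same point. For polynomial systems and $u=1$, Banderier and Drmota~\cite{BD} proved that the critical exponents are then dyadic. For limit laws they gave Gaussian and non-Gaussian examples. The shapes that occur for linear systems are already very diverse~\cite{BBPT}. To our knowledge, neither the possible laws nor the possible scales had been determined.

Our first objective is to describe the limit laws of all aperiodic systems built from algebraic series, whatever their depth and their singular exponents. For convergence in distribution, this carries the programme of~\cite{BKW} from one composition to arbitrary iterated and recursive ones. Our second objective is to decide exactly which laws arise from polynomial systems. This gives the counterpart for limit laws of the theorem of Banderier and Drmota.

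\section{New main results}

\subsection{Specifications analysed in this article}

An \emph{outer function} is a nonpolynomial algebraic power series $G$ with nonnegative real coefficients, whose radius of convergence $\rho_G$ is its only singularity of modulus $\rho_G$. Its \emph{singular exponent} $\lambda_G$ is the least exponent outside $\N=\{0,1,\dots\}$ in its Puiseux expansion at $\rho_G$. The derivative of an outer function is again an outer function.

\begin{defi}[Specification]
Consider a system~\eqref{system} in which each $P_i$ is either a polynomial in $z,u,u^{-1},y_1,\dots,y_q$ with nonnegative real coefficients, or $G(y_j)$ for an outer function $G$. A monomial $wz^au^by_{j_1}\cdots y_{j_r}$ of $P_i$ is a \emph{production} of type $i$. It has weight $w$, size $a$, parameter $b$, and ordered children of types $j_1,\dots,j_r$. In a derivation tree, weights multiply, while sizes and parameters add.

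The system is a \emph{specification} if each type has at least one derivation tree, and finitely many of each size. The generating functions $y_i(z,u)$ of these trees are \emph{specified series}. The specification is \emph{context-free} if it uses no outer function.
\end{defi}

A \emph{loop} at $i$ is a tree of type $i$ in which one non-root vertex of type $i$ is left unexpanded. Loops can be iterated, so they have positive size. A specification is \emph{aperiodic} if two conditions hold. First, at each type that has loops, their sizes have gcd~$1$. Second, for each equation $y_i=G(y_j)$, the sizes of the trees of type $j$ have gcd~$1$.

If $M$ is a specified series and $M(\rho,1)<\infty$, we call the law on $\Z$ with generating function $M(\rho,u)/M(\rho,1)$ a \emph{Boltzmann law} of $M$.

\subsection{Phases and scales}

Our first main result is Theorem~\ref{main}. For an aperiodic specification, $X_n$ is asymptotically a mixture of finitely many phases. In a discrete phase, $X_n-\mu n$ tends to a Boltzmann law. In a continuous phase, $(X_n-\mu n)/n^\theta$ tends to a variable $Z$ with a density, characterized by
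\begin{equation}\label{transform}
\frac1{\Gamma(a)}\int_0^\infty e^{-sx}x^{a-1}\,\E\big(e^{itx^\theta Z}\big)\,dx=\prod_{j=1}^m\Psi_j(s,t)^{-\kappa_j}.
\end{equation}
Here the $\Psi_j$ are exponents of bivariate stable laws. Table~\ref{tab} shows some instances.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Scale $\theta$ & Right-hand side of \eqref{transform} & Limit law\\
\midrule
$1/2$ & $(s+t^2/2)^{-a}$ & Gaussian\\
$2/3$ & $(s-(it)^{3/2})^{-a}$ & map-Airy\\
$\alpha\in(0,1)$ & $(s^\alpha-it)^{-\kappa}s^{-\gamma}$ & Mittag-Leffler $\ML(\alpha,\kappa\alpha,\gamma)$\\
$1$ & $(s-it)^{-\kappa}s^{-\gamma}$ & $\operatorname{Beta}(\kappa,\gamma)$\\
$1/2$ & $(s^{1/4}+\sqrt{-it})^{-1}$ & infinite mean (Corollary~\ref{forests})\\
$1/4$ & $(s^{1/4}+(|t|-it)/2)^{-1}$ & Cauchy tails (Corollary~\ref{forests})\\
\bottomrule
\end{tabular}
\caption{Some Dirichlet-stable laws.}\label{tab}
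\end{table}

Our second main result is Theorem~\ref{cf}. For every context-free specification, the same description holds along residue classes of $n$. The scale $\theta$ is then a power of $1/2$, and the $\Psi_j$ are built from $s$, $\pm it$, and $t^2$ by positive linear combinations and square roots. The theorem says precisely which expressions occur. In particular, no context-free parameter has a nondegenerate limit on the scale $n^{2/3}$, $n^{1/3}$, or $\sqrt{\log n}$.

The method of moments used in~\cite{BKW} cannot give these results, since the limit may have no mean. We reduce the system to products of compositions whose inner series are themselves marked. We then study these inner series as branching processes.

\subsection{Plan of the paper}

Section~\ref{prelim} gives two facts on algebraic series and defines the limit laws. Section~\ref{scheme} treats products of compositions with marked inner series. Section~\ref{general} reduces general specifications to this case, and Section~\ref{seccf} gives the context-free classification. Section~\ref{examples} contains examples.

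\section{Algebraic series, stable laws, and nested square roots}\label{prelim}

\subsection{Algebraic series}

\begin{lem}\label{alg}
A specified series $F$ is algebraic over $\R(z,u)$, and $F(z,1)$ is algebraic over $\R(z)$. The parameter of a tree of size $n$ is $O(n+1)$.
\end{lem}
\begin{proof}
Let $J$ be the Jacobian matrix of the system at its solution. There are no loops of size $0$, so $J$ is nilpotent at $z=0$, and $\det(I-J)\ne0$. A derivation $D$ of the field $\R(z,u,y_1,\dots,y_q)$ over $\R(z,u)$ satisfies $Dy=J\,Dy$, so it vanishes. Hence this extension is algebraic. The same argument applies with $u=1$.

There are finitely many trees of size $0$, and a vertex has boundedly many children whose subtrees have size $0$. The vertices whose subtrees have positive size form at most $2n$ chains along which this size is constant. No type repeats within a chain. So the tree has $O(n+1)$ vertices.
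\end{proof}

When $u$ moves on the unit circle, the singularities of different components move at different speeds, so there is in general no common $\Delta$-domain. The following estimate replaces it. Semialgebraic monotonicity was used for oscillatory integrals in~\cite{BGZZ}.

\begin{lem}\label{osc}
Let $F$ be a specified series such that $F(z,1)$ converges for $|z|<\rho$. There is a constant $C$ such that, for all $r<\rho$, $|u|=1$, $n\ge1$, and all intervals $I$ of length at most $2\pi$,
\[
\Big|\int_I F(re^{i\omega},u)e^{-in\omega}\,d\omega\Big|\le \frac Cn\,\sup_{\omega\in I}|F(re^{i\omega},u)|.
\]
\end{lem}
\begin{proof}
The function $F$ is continuous on $\Omega=\{|z|<\rho,\ |u|=1\}$ and satisfies a polynomial equation. The set where the leading coefficient of this equation is nonzero is dense in $\Omega$. It splits into finitely many connected semialgebraic cells on which the distinct roots are continuous semialgebraic functions. On each cell, $F$ equals one of these roots. Taking the closure of the graph shows that $F$ is semialgebraic on $\Omega$.

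In a semialgebraic family of functions of one variable, the number of intervals of monotonicity is uniformly bounded~\cite[Ch.~3]{vdD}. Apply this to the real and imaginary parts of $F$ on the circles $|z|=r$. The total variation over $I$ is then $O(\sup_I|F|)$, and an integration by parts concludes the proof.
\end{proof}

\subsection{Dirichlet-stable distributions}

Throughout, $\re s\ge0$, $t\in\R$, and powers take their principal values. Let $0<\alpha\le1$ and $\beta>0$. A \emph{stable exponent at $(\alpha,\beta)$} is a continuous function $\Psi$ such that, for some random vector $(S,L)$ with $S\ge0$,
\[
e^{-\Psi(s,t)}=\E\big(e^{-sS+itL}\big),\qquad \Psi(x^{1/\alpha}s,x^{1/\beta}t)=x\Psi(s,t)\quad(x>0).
\]
It is \emph{normalized} if $\Psi(1,0)=1$. Then $S$ is the positive $\alpha$-stable variable, with $S=1$ if $\alpha=1$.

\begin{defi}[Dirichlet-stable law]\label{DS}
Let $0<\theta\le1$. For $1\le j\le m$, let $\kappa_j>0$, and let $\Psi_j$ be a normalized stable exponent at $(\alpha_j,\alpha_j/\theta)$, with vector $(S_j,L_j)$. Let $\zeta_j$ have the law of $L_j/S_j^\theta$ under the probability measure with density proportional to $S_j^{-\kappa_j\alpha_j}$. Let $(W_1,\dots,W_m)$ follow the Dirichlet law with parameters $\kappa_j\alpha_j$. With $W,\zeta_1,\dots,\zeta_m$ independent, the law of
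\[
Z=W_1^\theta\zeta_1+\dots+W_m^\theta\zeta_m
\]
is a \emph{Dirichlet-stable law} of \emph{scale} $\theta$ and \emph{order} $a=\sum_j\kappa_j\alpha_j$.
\end{defi}

The name and the tilt follow~\cite{BKW}; see also~\cite{Pitman}. The exponent $s^\alpha-it$ has $L=1$, and $\zeta$ is then the two-parameter Mittag-Leffler variable $\ML(\alpha,\kappa\alpha)$.

\begin{lem}\label{density}
Identity~\eqref{transform} holds for $\re s>0$. The variable $Z$ has a density, unless there is a real $\nu$, equal to $0$ if $\theta<1$, such that $\Psi_j=(s-i\nu t)^{\alpha_j}$ for all $j$. In that case $Z=\nu$.
\end{lem}
\begin{proof}
Consider one factor. Homogeneity and the substitution $x=r^{1/\alpha}S$ give
\[
\Gamma(\kappa)\Psi^{-\kappa}=\int_0^\infty r^{\kappa-1}e^{-r\Psi}dr
=\alpha\int_0^\infty x^{\kappa\alpha-1}e^{-sx}\,\E\big(S^{-\kappa\alpha}e^{itx^\theta L/S^\theta}\big)dx.
\]
This is~\eqref{transform} for $m=1$, the constant being fixed by $t=0$. Convolution in $x$ gives the general case.

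We next show that $\zeta$ has a density unless $L=\nu S$, with $\nu=0$ if $\theta<1$. Put $\beta=\alpha/\theta$. If $\alpha=1$, then $\zeta=L$ is strictly $\beta$-stable, and the claim is classical. Let $\alpha<1$. If $\re\Psi(i\omega,t)>0$ for all real $(\omega,t)\neq(0,0)$, then $\re\Psi(i\omega,t)\ge c(|\omega|^\alpha+|t|^\beta)$. So $(S,L)$ has a density, and so does $\zeta$.

Otherwise, let $(\omega,t)\ne(0,0)$ be a zero, and let $(\tilde S,\tilde L)$ be the difference of two independent copies of $(S,L)$. Almost surely, $x^{1/\beta}t\tilde L-x^{1/\alpha}\omega\tilde S\in2\pi\Z$ for all rational $x>0$. By continuity this expression vanishes for all $x$. Since $\tilde S\ne0$, we have $t\neq0$. If $\alpha\ne\beta$, then $L$ is a constant $b$, and $\zeta=bS^{-\theta}$ has a density unless $b=0$. If $\alpha=\beta$, then $L=\nu S+b$, and homogeneity forces $b=0$.

If one $\zeta_j$ has a density, so does $Z$. Otherwise $Z=\sum\nu_jW_j$, which has a density unless the $\nu_j$ are all equal.
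\end{proof}

\subsection{Nested square roots}

\begin{defi}[Radical laws]\label{radical}
Let $\cE(\alpha,\beta)$, for $0<\alpha\le1$ and $\beta>0$, be the smallest family of convex cones of functions, each containing $0$, such that
\begin{itemize}
\item $s\in\cE(1,\beta)$, \ $\pm it\in\cE(\alpha,1)$, \ and \ $t^2\in\cE(\alpha,2)$;
\item if $\Psi\in\cE(\alpha,\beta)$, and if $\alpha<1$ or $\Psi(1,0)>0$, then $\sqrt\Psi\in\cE(\alpha/2,\beta/2)$.
\end{itemize}
A Dirichlet-stable law is \emph{radical} if $\theta\in\{1,\frac12,\frac14,\dots\}$, all $\kappa_j=1$, and all $\Psi_j\in\cE(\alpha_j,\alpha_j/\theta)$.
\end{defi}

The elements of $\cE(\alpha,\beta)$ are stable exponents, and their vectors are explicit functions of independent standard Gaussian variables $\mathcal N$. The exponents $s$, $\pm it$, and $t^2$ correspond to $(1,0)$, $(0,\mp1)$, and $(0,\sqrt2\mathcal N)$. Sums correspond to independent sums, and $c\Psi$ to $(c^{1/\alpha}S,c^{1/\beta}L)$. Replacing $c$ by an independent copy of $1/(2\mathcal N^2)$ gives $\sqrt\Psi$.

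Two properties of $\Psi\in\cE(\alpha,\beta)$ follow by induction on its construction.
\begin{itemize}
\item[(E1)] If $\Psi(1,0)>0$, then $\alpha\in\{1,\frac12,\frac14,\dots\}$. If $\Psi(0,1)\ne0$, then $\beta\in\{2,1,\frac12,\dots\}$.
\item[(E2)] One has $\Psi(s,0)\in\cE(\alpha,\beta')$ for all $\beta'$, and $\Psi(0,t)\in\cE(\alpha',\beta)$ for all $\alpha'<\alpha$.
\end{itemize}

\section{Extended composition scheme with marked inner series}\label{scheme}

A random pair $(N,Y)$ with $N\ge0$ \emph{has exponent $\Psi$ at $(\alpha,\beta)$} if, locally uniformly in $(s,t)$,
\begin{equation}\label{expo}
x\Big(1-\E\exp\big(-sNx^{-1/\alpha}+itYx^{-1/\beta}\big)\Big)\longrightarrow\Psi(s,t)\qquad(x\to\infty).
\end{equation}
By L\'evy's continuity theorem, this is equivalent to the convergence in law of the sum of $n$ independent copies, with coordinates divided by $n^{1/\alpha}$ and $n^{1/\beta}$. The function $\Psi$ is the stable exponent of the limit.

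We consider the scheme
\begin{equation}\label{term}
F(z,u)=M(z,u)\prod_{j=1}^mG_j\big(H_j(z,u)\big).
\end{equation}
We call it a \emph{critical product at $\rho$} if the following conditions hold. The series $M$ and $H_j$ are specified, with $M(\rho,1)<\infty$, $H_j(\rho,1)=1$, and $H_j(0,u)=0$. The sizes occurring in each $H_j$ have gcd~$1$. Each $G_j$ is an outer function with radius $1$ and singular exponent $-\kappa_j<0$.

Let $(N_j,K_j)$ be the random pair with generating function $H_j(\rho z,u)$.

\begin{theorem}[Critical products]\label{transfer}
Consider a critical product with $m\geq1$. Assume that $(N_j,0)$ has a nonzero exponent at $(\alpha_j,1)$ for each $j$, and put $a=\sum\kappa_j\alpha_j$. Let $\mu\in\R$ and $Y_j=K_j-\mu N_j$.
\begin{itemize}
\item[(i)] One has $f_n\sim C\,M(\rho,1)\rho^{-n}n^{a-1}$, where $C>0$ does not depend on $M$.
\item[(ii)] Let $0<\theta\le1$. If each $(N_j,Y_j)$ has an exponent $\Psi_j$ at $(\alpha_j,\alpha_j/\theta)$, then $(X_n-\mu n)/n^\theta$ converges to the Dirichlet-stable law with data $\kappa_j$ and $\Psi_j/\Psi_j(1,0)$.
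\item[(iii)] If all $Y_j=0$, then $\mu\in\Z$, and $X_n-\mu n$ converges in total variation to the Boltzmann law of $M(zu^{-\mu},u)$ at $\rho$.
\end{itemize}
\end{theorem}

\begin{proof}
We prove (ii). The case $t=0$, in which the $Y_j$ play no part, gives (i). Fix $t$ and put $\tau=tn^{-\theta}$. Write
\[
\varphi_j(s,\tau)=\E\big(e^{-sN_j+i\tau Y_j}\big),\qquad \Phi(s)=F(\rho e^{-s-i\mu\tau},e^{i\tau}).
\]
Thus $\Phi$ is the product of the $G_j(\varphi_j)$ and of a factor bounded by $M(\rho,1)$. Cauchy's formula reads
\begin{equation}\label{cauchy}
\rho^nf_n\,\E\big(e^{i\tau(X_n-\mu n)}\big)=\frac1{2\pi n}\int_{-\pi n}^{\pi n}e^{1+i\omega}\,\Phi\Big(\frac{1+i\omega}n\Big)d\omega .
\end{equation}
In the unit disc, $G_j(x)=O(|1-x|^{-\kappa_j})$, and $G_j(x)\sim c_j(1-x)^{-\kappa_j}$ as $x\to1$. Also $\re\Psi_j(1+i\omega,t)\ge\Psi_j(1,0)>0$. Hence, uniformly for $|\omega|\le R$,
\begin{equation}\label{window}
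n^{-a}\,\Phi\Big(\frac{1+i\omega}n\Big)\longrightarrow M(\rho,1)\prod_jc_j\Psi_j(1+i\omega,t)^{-\kappa_j}.
\end{equation}

For the rest of the integral, fix $j$ and put $D=|1-\varphi_j(s,0)|$ and $\eta=|1-\varphi_j(0,\tau)|$. A random variable $w$ with $|w|\le1$ satisfies $\E|1-w|^2\le2|1-\E w|$. The identity $1-ww'=(1-w)+(1-w')-(1-w)(1-w')$ and the Cauchy--Schwarz inequality therefore give
\[
|1-\varphi_j(s,\tau)|\ge D-\eta-2\sqrt{D\eta}\ge D/2-3\eta .
\]
By~\eqref{expo}, $\eta=O(n^{-\alpha_j})$. Moreover $D\ge c|s|^{\alpha_j}$ for $0\le\re s\le1$ and $|\operatorname{Im}s|\le\pi$. This follows from~\eqref{expo} near $0$, and from the gcd condition elsewhere. So, for $R$ large, the integrand of~\eqref{cauchy} is $O((n/R)^a)$ on $R\le|\omega|\le\pi n$. By Lemma~\ref{osc}, this range contributes $O(n^{a-1}R^{-a})$ to~\eqref{cauchy}.

Let $n\to\infty$ and then $R\to\infty$. We find that~\eqref{cauchy}, divided by $n^{a-1}$, converges to
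\[
M(\rho,1)\lim_{R\to\infty}\frac1{2\pi}\int_{-R}^Re^{1+i\omega}\prod_jc_j\Psi_j(1+i\omega,t)^{-\kappa_j}\,d\omega ,
\]
and in particular that this limit exists. By~\eqref{transform}, the product is a constant multiple of the Fourier transform of $e^{-x}x^{a-1}\E(e^{itx^\theta Z})\mathbf 1_{x>0}$. This function is integrable, and continuous at $x=1$. By Fej\'er's theorem, the limit equals $C\,M(\rho,1)\,\E(e^{itZ})$, with $C=\Gamma(a)^{-1}\prod c_j\Psi_j(1,0)^{-\kappa_j}$. This proves (i) and (ii).

In case (iii), $K_j=\mu N_j$ and the gcd condition give $\mu\in\Z$. Then $F(zu^{-\mu},u)=M(zu^{-\mu},u)U(z)$, where $U(z)=\prod G_j(H_j(z,1))$. Applying (i) to $F$ and to $U$ gives $[z^{n-k}]U/f_n\to\rho^k/M(\rho,1)$ for each $k$. By Fatou's lemma, the lower limit of each point probability of $X_n-\mu n$ is at least the corresponding Boltzmann probability. The latter sum to $1$, which proves (iii).
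\end{proof}

\section{General specifications}\label{general}

\begin{theorem}[Limit laws of iterated composition schemes]\label{main}
Let $F$ be given by an aperiodic specification, and assume that $F(z,1)$ is not a polynomial. Then $f_n>0$ for large $n$. There are $a>0$, finitely many weights $\pi_\ell>0$ with sum $1$, and random variables $X_{n,\ell}$, such that the total variation distance between the law of $X_n$ and $\sum_\ell\pi_\ell\operatorname{Law}(X_{n,\ell})$ tends to $0$. Each \emph{phase} $\ell$ is of one of two kinds.
\begin{itemize}
\item[(a)] \emph{Discrete phase} ($\theta_\ell=0$). For some $\mu_\ell\in\Z$, the variable $X_{n,\ell}-\mu_\ell n$ converges to a Boltzmann law of a specified series.
\item[(b)] \emph{Continuous phase.} For some $\mu_\ell\in\R$ and some rational $\theta_\ell\in(0,1]$, the variable $(X_{n,\ell}-\mu_\ell n)/n^{\theta_\ell}$ converges to a Dirichlet-stable law of scale $\theta_\ell$ and order $a$, which has a density.
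\end{itemize}
\end{theorem}

\begin{remark}[The limit of $X_n$ itself]\label{top}
If all $\theta_\ell<1$ and all $\mu_\ell$ equal the same $\mu$, put $\theta=\max\theta_\ell$. Otherwise put $\theta=1$ and $\mu=0$; the proof gives $\mu_\ell=0$ whenever $\theta_\ell=1$. Then $(X_n-\mu n)/n^\theta$ converges in distribution.

If $\theta=0$, the limit is a Boltzmann law, since these laws are closed under finite mixtures. If $\theta>0$, the limit is nondegenerate, and the phases of smaller scale appear in it as atoms. These atoms are the exceptional Dirichlet-stable laws of Lemma~\ref{density}. The confluent case of~\cite{BKW} is an instance with one phase of each kind.
\end{remark}

The proof has two steps. We write $F$ as a sum of critical products, and we then show that their inner series always satisfy the hypotheses of Theorem~\ref{transfer}.

\subsection{Reduction to critical products}

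Replacing $F$ by $z\partial_zF$ does not change the law of $X_n$. This \emph{pointing} is realized by adding the differentiated equations, with a new type for each series $G'(y_j)$, and deleting empty types. The loops at a pointed type have the same sizes as those at the original type, and the types $G'(y_j)$ have no loops. So pointing preserves aperiodicity. It also preserves context-freeness.

Let $\rho$ be the radius of convergence of $F(z,1)$. This series is algebraic and not a polynomial, so $0<\rho<\infty$. By Pringsheim's theorem and the Puiseux expansion, some derivative is infinite at $\rho$. We may therefore assume that $F(\rho,1)=\infty$.

\begin{prop}\label{normal}
Under this assumption, $F$ is a finite sum of critical products at $\rho$, where $m=0$ is allowed. In the context-free case, all $G_j$ equal $1/(1-x)$, and all $M$ and $H_j$ are context-free.
\end{prop}

For polynomial systems it is known that divergence comes only from linear components; see~\cite{BD,BoD}.

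\begin{proof}
Keep only the types reachable from type $1$. Their series converge for $0<z<\rho$ and $u=1$. Call a series \emph{convergent} if it is finite at $(\rho,1)$. Every type reachable from a convergent type is convergent. We prove the statement for each $y_i$, by induction over the strongly connected components. Sums of critical products are closed under addition and multiplication, and they include the convergent specified series. So assume that $y_i$ diverges.

Suppose first that $i$ has no loop. If its equation is polynomial, the induction hypothesis applies. If $y_i=G(y_j)$, then $y_j(\rho,1)=\rho_G$ and $\lambda_G<0$. So $y_i$ is a critical product with inner series $y_j/\rho_G$.

Suppose now that $i$ has loops, and let $\cC$ be its component. Take a production of a type in $\cC$ that has a child in $\cC$ and another child, of type $j$. Completing it into a loop gives $y_i\ge cz^ky_jy_i$ for $0<z<\rho$ and $u=1$. So $y_j$ is convergent, and hence $j\notin\cC$. The equations of $\cC$ are therefore linear, of the form $y=b+Ay$. The entries of $b$ are polynomials in lower types, and those of $A$ are polynomials in convergent lower types.

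View $A$ as a weighted digraph. Let $H$ count the paths from $i$ to their first return to $i$. Let $E_j$ count the paths from $i$ to $j$ that do not return to $i$, with $E_i=1$. These are specified series, and
\[
y_i=\frac1{1-H}\sum_{j\in\cC}E_jb_j .
\]
Since $y_i$ is finite for $z<\rho$, we have $H(\rho,1)\le1$. For $j\ne i$, appending a fixed shortest path from $j$ to $i$ gives $cz^kE_j\le H$, so $E_j$ is convergent. If $H(\rho,1)<1$, then $1/(1-H)$ is convergent too. If $H(\rho,1)=1$, then $1/(1-H)$ is a critical product, because the sizes of the loops at $i$ are sums of sizes occurring in $H$. The induction hypothesis applies to the $b_j$.
\end{proof}

\subsection{Domains of attraction of the inner series}

Write $V^{[n]}$ for the sum of $n$ independent copies of a random vector $V$. A real variable $Y$ has \emph{index} $\ind Y=\beta$ if $n^{-1/\beta}Y^{[n]}$ converges in law to a limit other than $0$. This limit is strictly $\beta$-stable, and $\beta\le2$. We put $\ind0=\infty$. We call $Y$ \emph{balanced} if $Y=0$, or if $Y$ has an index and its limit is not a constant.

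\begin{defi}
A random vector is \emph{tame} if every linear combination of its coordinates becomes balanced after subtraction of a suitable constant, and if the normalized sums of any finitely many of these balanced variables converge jointly.
\end{defi}

We use the following facts.
\begin{itemize}
\item Square-integrable vectors are tame, by the central limit theorem.
\item If $Y$ is balanced and $b\ne0$, then $Y+b$ has index $\min(\ind Y,1)$. Its normalized sum is an affine function of that of $Y$, up to a negligible term. So all affine combinations of a tame vector have an index and converge jointly.
\item For such combinations, $\ind(Y+Y')\ge\min(\ind Y,\ind Y')$, with equality if the two indices differ. A nonzero nonnegative combination has index at most $1$ and an almost surely positive limit.
\item A tame pair $(N,Y)$ with $N\ge0$ has an exponent at $(\alpha,\beta)$ whenever $\alpha\le\min(1,\ind N)$ and $\beta\le\ind Y$. One has $\Psi(1,0)>0$ exactly when $\alpha=\ind N$, and $\Psi(0,1)\ne0$ exactly when $\beta=\ind Y$.
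\item If normalized sums converge jointly, the rescaled random walks can be coupled with the limiting L\'evy process so that they converge to it locally uniformly, in probability (Skorokhod's theorem~\cite[Ch.~16]{Kallenberg}).
\end{itemize}

\begin{lem}[Substitution]\label{subst}
Let $(V_0,\nu_1,\dots,\nu_r)$ be tame, with $\nu_j\in\N$. Let the $V_{j,k}$ be copies of tame vectors $V_j$, independent of each other and of $(V_0,\nu_1,\dots,\nu_r)$. Then $V=V_0+\sum_j\sum_{k\le\nu_j}V_{j,k}$ is tame.
\end{lem}
\begin{proof}
Discard the $\nu_j$ that vanish identically. Fix a linear form, and write $Y,Y_0,Y_j,Y_{j,k}$ for its values. Choose $b_j$ so that $Y_j-b_j$ is balanced. Then choose $b$ so that $A=Y_0+\sum b_j\nu_j-b$ is balanced. We have
\begin{equation}\label{split}
Y-b=A+\sum_jB_j,\qquad B_j=\sum_{k\le\nu_j}(Y_{j,k}-b_j).
\end{equation}
Omit the terms that vanish identically; if none remains, then $Y=b$. Let $A_\infty$ and $T_j>0$ be the joint limits associated with $A$ and the $\nu_j$. Let $L_j$ be the limiting L\'evy process of $Y_j-b_j$.

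The sum $B_j^{[n]}$ is a random walk stopped at the independent time $\nu_j^{[n]}$. Hence $B_j$ has index $\ind\nu_j\cdot\ind(Y_j-b_j)$ and limit $L_j(T_j)$. These convergences are joint, and the processes $L_j$ are independent of each other and of $(A_\infty,T_1,\dots,T_r)$.

The limit for $Y-b$ is the sum of the limits of the terms of least index. It is not constant, because $A_\infty$ is not constant and the $L_j(T_j)$ are conditionally independent and nonconstant. The argument applies to finitely many linear forms at once.
\end{proof}

\begin{lem}[Recursion]\label{rec}
Let $(V',\xi)$ be tame, with $\xi\in\N$. Consider the Galton--Watson tree whose vertices carry independent copies $(V'_v,\xi_v)$, where $\xi_v$ is the number of children of $v$. If this tree is almost surely finite, then $V=\sum_vV'_v$ is tame.
\end{lem}
\begin{proof}
We have $\E\xi\le1$ and $\xi\not\equiv1$. Put $\gamma=\ind(\xi-1)$, and let $J$ be the limiting process of $\xi-1$. If $\E\xi<1$, then $\gamma=1$ and $J$ is a negative drift. If $\E\xi=1$, then $1<\gamma\le2$ and $J$ is a centred stable process without negative jumps. In this second case, $\xi$ has tails $O(x^{-\gamma})$, and finite variance if $\gamma=2$. So in both cases
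\begin{equation}\label{laplace}
\E\big(e^{-h(\xi-1)}\big)=1+O(h^\gamma)\qquad(h\downarrow0).
\end{equation}

Fix a linear form, with values $Y$ and $Y'$. Since $\sum_v(1-\xi_v)=1$, we have, for every $b$,
\[
Y-b=\sum_vY''_v,\qquad\text{where } Y''=Y'-b(1-\xi).
\]
Choose $b$ to maximize $\beta=\ind Y''$. This is possible: at most one $b$ gives an index above $\gamma$, and if one $b$ gives an index below $\gamma$, then all give the same index. If $Y''=0$, then $Y=b$. Otherwise let $L$ be the limiting process of $Y''$, taken jointly with $J$.

Explore $n$ independent trees in depth-first order. The exploration ends when the walk with steps $\xi-1$ first hits $-n$. This time, divided by $n^\gamma$, converges to the first time $T$ at which $J$ hits $-1$. Indeed $J$ reaches $-1$ continuously and goes below it immediately~\cite[Ch.~VII]{Bertoin}. The time $T$ is announced by the hitting times of $-1+\varepsilon$, so $L$ is almost surely continuous at $T$, by quasi-left-continuity. Therefore
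\[
n^{-\gamma/\beta}(Y-b)^{[n]}\claw L(T),
\]
jointly for finitely many linear forms. It remains to show that $L(T)$ is not constant.

Put $\varphi_n=\E\exp(itn^{-\gamma/\beta}(Y-b))$, so that $n\log\varphi_n\to-\Psi(t)$, where $\Psi$ is the exponent of $L(T)$. Decomposing the tree at its root gives
\[
\E\big(\exp(itn^{-\gamma/\beta}Y'')\,\varphi_n^{\,\xi-1}\big)=1 .
\]
Raise this identity to the power $\lfloor n^\gamma\rfloor$, writing the result as an expectation over that many independent steps. By~\eqref{laplace}, the integrands are bounded in $L^2$. In the limit we get
\begin{equation}\label{passage}
\E\exp\big(itL(1)-\Psi(t)J(1)\big)=1 .
\end{equation}
If $L(T)$ were a constant $c$, then $\Psi(t)=-ict$, and~\eqref{passage} would give $L=-cJ$. Since $L\neq0$, self-similarity would force $\beta=\gamma$. Then $Y''+c(\xi-1)$ would have a larger index than $Y''$, contrary to the choice of $b$.
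\end{proof}

\begin{prop}\label{tame}
Let $H$ be a specified series with $H(\rho,1)<\infty$. The pair $(N,K)$ with generating function $H(\rho z,u)/H(\rho,1)$ is tame, and all finite indices of its affine combinations are rational.
\end{prop}
\begin{proof}
Keep the $q$ types reachable from that of $H$. Draw a derivation tree of type $i$ with probability proportional to its weight times $\rho^{\text{size}}$. This is an almost surely finite multitype Galton--Watson tree, since the subtrees of the root are independent given its production.

Let $\mathcal T_i^k$ be this tree with the non-root vertices of types greater than $k$ left unexpanded. Record its size, its parameter, and its number of unexpanded vertices of each type. We show by induction on $k$ that this vector is tame for every $i$. The case $k=q$ is the proposition.

For $k=0$, only the root is expanded. For a polynomial equation, the vector is bounded. For an equation $y_i=G(y_j)$, it reduces to the number $\nu$ of children. If $y_j(\rho,1)<\rho_G$ or $\lambda_G>2$, then $\nu$ has finite variance. Otherwise the Puiseux expansion of $G$ shows that $\nu$ (if $0<\lambda_G<1$) or $\nu-\E\nu$ (if $1<\lambda_G<2$) is balanced of index $\lambda_G$.

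For the induction step, $\mathcal T_k^k$ is a Galton--Watson tree of copies of $\mathcal T_k^{k-1}$, so Lemma~\ref{rec} applies. For $i\ne k$, we obtain $\mathcal T_i^k$ by grafting independent copies of $\mathcal T_k^k$ on $\mathcal T_i^{k-1}$, so Lemma~\ref{subst} applies. The two lemmas only form minima, products, and quotients of indices, so these remain rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Decompose $F$ by Proposition~\ref{normal}. Since $F$ diverges, some term has $m\ge1$. Proposition~\ref{tame} and Theorem~\ref{transfer}(i), with $\alpha_j=\ind N_j$, show that each such term has coefficients $\sim C\rho^{-n}n^{a-1}$, for its own $a>0$. The terms with $m=0$ have coefficients $O(\rho^{-n}/n)$, by Lemma~\ref{osc}. The phases are the terms with the largest $a$, with weights proportional to their constants $C$.

Fix a phase. By Lemma~\ref{alg}, $|K_j|=O(N_j)$, so $\ind K_j\ge\alpha_j$. Hence Theorem~\ref{transfer}(ii) applies with $\mu=0$ and $\theta=1$. If the limit has a density, we are done.

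Otherwise, by Lemma~\ref{density}, there is a $\mu$ such that each $\Psi_j$ is proportional to $(s-i\mu t)^{\alpha_j}$. This means that $Y_j=K_j-\mu N_j$ has index greater than $\alpha_j$. Put
\begin{equation}\label{theta}
\theta=\max_j\frac{\ind N_j}{\ind Y_j}<1 .
\end{equation}
If $\theta=0$, then all $Y_j$ vanish, and Theorem~\ref{transfer}(iii) gives a discrete phase. If $\theta>0$, then Theorem~\ref{transfer}(ii) applies at this scale. An index $j$ attaining the maximum has $\Psi_j(0,1)\ne0$, so the limit has a density by Lemma~\ref{density}.
\end{proof}

\section{Context-free specifications}\label{seccf}

\begin{theorem}[The limit laws of context-free classes]\label{cf}\leavevmode
\begin{itemize}
\item[(i)] For every context-free specification there is an integer $p\ge1$ with the following property. For each $0\le r<p$, either $f_{pn+r}=0$ for all large $n$, or the conclusion of Theorem~\ref{main} holds for the sequence $X_{pn+r}$. The continuous phases have radical laws, and the discrete phases have Boltzmann laws of context-free series.
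\item[(ii)] Let $a>0$ be a dyadic rational. Take finitely many laws, each a radical law of order $a$ or a Boltzmann law of a context-free series, and positive weights with sum $1$. Some context-free specification has these phase limits and weights, with all $\mu_\ell=0$.
\item[(iii)] A nondegenerate law is a limit of $(X_n-a_n)/b_n$ along a subsequence, for some context-free specification and some $a_n\in\R$, $b_n>0$, if and only if it is an affine image of
\begin{itemize}
\item a Boltzmann law of a context-free series, or
\item a finite mixture of radical laws with a common scale and a common order.
\end{itemize}
Along such a subsequence, $b_n=\Theta(n^\theta)$ within each residue class modulo $p$, for some $\theta\in\{0\}\cup\{1,\frac12,\frac14,\dots\}$.
\end{itemize}
\end{theorem}

To prove this, we identify the exponents in Proposition~\ref{tame}. Call a tame pair $(N,Y)$ with $N\ge0$ \emph{radical} if, for all $b\in\R$, $\alpha\le\min(1,\ind N)$, and $\beta\le\ind(Y-b)$, the exponent of $(N,Y-b)$ at $(\alpha,\beta)$ lies in $\cE(\alpha,\beta)$.

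It suffices to check this for one $b$ that makes $Y-b$ balanced, and for the largest $\alpha$ and $\beta$ (any $\beta$, if $Y=b$). Indeed, lowering $\alpha$ or $\beta$ sets $s$ or $t$ to $0$, which is covered by (E2). Changing $b$ restricts us to $\beta\le1$, and adds a real multiple of $it$ when $\beta=1$.

\begin{lem}\label{radlem}
If $H$ is context-free in Proposition~\ref{tame}, then $(N,K-\mu N)$ is radical for every $\mu\in\R$.
\end{lem}
\begin{proof}
Consider first a sum of pairs as in Lemma~\ref{subst}, where $(V_0,\nu_1,\dots,\nu_r)$ is square-integrable and the $V_j$ are radical. Write $V_0=(N_0,Y_0)$. In~\eqref{split}, $A$ is centred and the times $T_j=\E\nu_j$ are deterministic, so the limits of the terms are independent. The exponent of $(N,Y-b)$ at $(\alpha,\beta)$ is therefore
\begin{equation}\label{sumrule}
\mathbf 1_{\alpha=1}\,\E(N_0)\,s+\mathbf 1_{\beta=2}\,\E(A^2)\,\frac{t^2}2+\sum_j\E(\nu_j)\,\Psi_j(s,t),
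\end{equation}
where $\Psi_j$ is the exponent of $(N_j,Y_j-b_j)$ at $(\alpha,\beta)$. So such a sum is radical.

We now argue by induction over the strongly connected components, using the classical reduction to one type (see~\cite{Miermont}). Take the random tree of a type $i$ in a component $\cC$. Its \emph{root block} is obtained by leaving all non-root vertices of type $i$ unexpanded. Let $\xi$ be the number of these vertices, and let $(N',Y')$ be the contribution of the block to $(N,K-\mu N)$. The whole tree is a Galton--Watson tree of independent blocks, so $\E\xi\le1$.

In terms of the mean offspring matrix, $\E\xi$ is the total weight of the first-return paths at $i$. Every path in $\cC\setminus\{i\}$ extends to such a path by adding two fixed ends. Hence the mean matrix restricted to $\cC\setminus\{i\}$ has spectral radius less than $1$. Offspring numbers are bounded, so the number of vertices of the block with types in $\cC$ has finite variance.

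If $\E\xi<1$, the same is true of the whole tree. The subtrees of lower types are radical by induction, and~\eqref{sumrule} concludes this case.

Let $\E\xi=1$, and let $\sigma^2\in(0,\infty)$ be the variance of $\xi$. In the proof of Lemma~\ref{rec}, we now have $\gamma=2$, and $J$ is a Brownian motion. The pair $(N',Y'')$ is radical by~\eqref{sumrule}. There are infinitely many trees, so $N'\not\equiv0$. Let $\Psi'$ be the exponent of this pair at $(\alpha,\beta)$, where $\alpha=\ind N'$ and $\beta=\ind Y''$ (any $\beta$, if $Y''=0$). Then $\Psi'(1,0)>0$.

Let $(S,L)$ be the limiting process of $(N',Y'')$. If $\ind Y''=2$, then $Y''$ is centred with finite variance, and we may choose $b$ so that it is uncorrelated with $\xi$. Otherwise $L$ has no Gaussian part. The process $S$ never has one. So $(S,L)$ is independent of $J$, by the L\'evy--Khintchine formula.

Let $\Psi$ be the exponent of $(N,Y-b)$ at $(\alpha/2,\beta/2)$. The derivation of~\eqref{passage}, with the size included, gives $\E\exp(-sS(1)+itL(1)-\Psi(s,t)J(1))=1$. By independence and continuity, $\sigma^2\Psi^2/2=\Psi'$. Both exponents have nonnegative real part, so
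\begin{equation}\label{rootrule}
\Psi=\sqrt{2\Psi'}/\sigma\in\cE(\alpha/2,\beta/2).
\end{equation}
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cf}]
(i) For each type $i$ with loops, let $g_i$ be the gcd of their sizes. Let $p$ be a common multiple of the $g_i$. Refine each type $i$ into types $(i,r)$, where $r\in\{0,\dots,p-1\}$ is the size of the subtree modulo $p$, and delete the empty ones. Give a production of size $k$ whose children have residues $r_j$ the new size $\lfloor(k+\sum r_j)/p\rfloor$. A tree of size $pn+r$ then has new size $n$.

The loops at $(i,r)$ are the loops at $i$ whose size is a multiple of $p$, and the new size is the old one divided by $p$. The old sizes form a semigroup containing all large multiples of $g_i$. So the new specification is aperiodic, and Theorem~\ref{main} applies to each nonpolynomial $y_{(1,r)}$.

By Proposition~\ref{normal}, all $\kappa_j=1$, and all $M$ and $H_j$ are context-free. By Lemma~\ref{radlem}, $\Psi_j\in\cE(\alpha_j,\alpha_j/\theta)$. By (E1) and~\eqref{theta}, a positive $\theta$ is a power of $1/2$.

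(ii) Let $\Psi\in\cE(\alpha,\beta)$ be nonzero, where $\alpha=2^{-d}$, and where $\Psi(1,0)>0$ if $d=0$. We construct, by induction on $d$, a context-free probability generating function $h(z,u)$ with $h(0,u)=0$ and $[z]h\neq0$, whose exponent at $(\alpha,\beta)$ is a positive multiple of $\Psi$.

If $d=0$, then $\Psi$ is proportional to $s$, to $s-i\nu t$ (with $\beta=1$), or to $s+\sigma^2t^2/2$ (with $\beta=2$). Take $h=z\,\E(u^K)$ for a bounded integer variable $K$. In the three cases, choose $K=0$, or $K$ of mean $\nu$, or $K$ centred with variance $\sigma^2$.

If $d\ge1$, then $\pm it$ is realized by $zu^{\mp1}$, and $t^2$ by $z(u+u^{-1})/2$. If $h$ realizes $\Psi'$, then $\sqrt{\Psi'}$ is realized by $1-\sqrt{1-h}$, which is specified by $y=(h+y^2)/2$. Positive combinations are realized by suitable convex combinations. This completes the construction.

Given a radical law, take such a series $h_j$ for each $\Psi_j$. By Theorem~\ref{transfer}, the product $\prod_j1/(1-h_j)$ has this limit law and has coefficients $\sim Cn^{a-1}$. For a Boltzmann law, take $M(\rho z,u)(1-z)^{-a}$. This series is context-free, because $(1-z)^{-a}$ is a product of factors $1/(1-h)$ with $h=1-(1-z)^{2^{-d}}$. A positive linear combination of these series has the prescribed weights.

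(iii) Sufficiency follows from (ii). For necessity, restrict the subsequence to one residue class and apply (i) and Remark~\ref{top}. The atoms in that remark are radical laws of order $a$, since $(s-i\nu t)^{\alpha_j}$ is an iterated square root. If the limit in the remark is nondegenerate, the convergence of types theorem gives the claims on the law and on $b_n$. Otherwise $X_n$ takes a single value with probability tending to $1$, and no normalization has a nondegenerate limit.
\end{proof}

\section{Applications and examples}\label{examples}

Theorem~\ref{cf} applies to the number of occurrences of a fixed factor in a uniform word of any unambiguous context-free language. One refines the grammar by the states of a deterministic automaton that detects the factor. It also applies to the number of vertices of a given type in any multitype Galton--Watson tree with bounded offspring, conditioned on its size, with no irreducibility or criticality assumption. We now compute some explicit laws.

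\subsection{One critical composition}

Let $F=G(uH(z))M(z)$, where $G,H,M$ are outer functions with $H(0)=0$, $H(\rho_H)=\rho_G$, and $\rho_M=\rho_H$. If $\lambda_G,\lambda_M<0$, this is a critical product with inner series $uH/\rho_G$ and $z/\rho_H$.

For $0<\lambda_H<1$, the normalized exponents are $s^{\lambda_H}-ict$ and $s$, for some $c>0$. We recover the limit $c\,\ML(\lambda_H,-\lambda_G\lambda_H,-\lambda_M)$ of~\cite{BKW}. For $\lambda_H>1$, they are $s-i\nu t$ and $s$, where $1/\nu=\E N_1$. Then $X_n/n$ tends to $\nu\operatorname{Beta}(-\lambda_G,-\lambda_M)$, in line with the beta laws announced in~\cite{BKW}.

For $M=1$ and $\lambda_G=\lambda_H=3/2$, we point twice. Up to a factor $z^2$, the two divergent terms are $G''(uH)(uH')^2$ and $uG'(uH)H''$. In the first, $Y=1-\nu N$ has index $3/2$, so $\theta=2/3$. The second is a discrete phase. This is the bimodal map-Airy behaviour of~\cite{BFSS}.

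\subsection{Forests of supertrees}

Let $C(z)=(1-\sqrt{1-4z})/2$ count plane trees, and let $B(z)=C(2zC(z))$ count the bicoloured supertrees of~\cite{FS,BKW}. Consider a uniform sequence of total size $n$ whose components are plane trees or supertrees. This scheme is critical, since $B(1/4)+C(1/4)=1$.

\begin{coroll}\label{forests}
In the components that are plane trees, let $X_n$ be the total number of nodes, and let $X'_n$ be the number of leaves minus the number of internal nodes. Then
\[
\frac{X_n}{n^{1/2}}\claw\frac{\Lambda^2}{2\mathcal N^2},\qquad \frac{X'_n}{n^{1/4}}\claw\frac{\Lambda\,(1+Q)}2,
\]
where $\Lambda$ has law $\ML(\frac14,\frac14)$ and is independent of the standard Gaussian variable $\mathcal N$ and of the standard Cauchy variable $Q$. Moreover $\E(X_n)\sim\frac12\Gamma(\frac14)\,n^{3/4}$.
\end{coroll}
\begin{proof}
Put $z=e^{-s}/4$ and $u=e^{it}$. Then $\frac12-B\sim\frac12s^{1/4}$. For $X_n$ we have $F=1/(1-B(z)-C(uz))$ and $\frac12-C(uz)\sim\frac12\sqrt{s-it}$. The normalized exponent at $(\frac14,\frac12)$ is $s^{1/4}+\sqrt{-it}$.

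For $X'_n$, the plane trees are counted by $\frac12(w-\sqrt{w^2-4zu})$, where $w=1+z(u-u^{-1})$. Here $w=1+it/2+O(|s|+t^2)$ and $w^2-4zu=t^2/4+O(|s|+|t|^3)$. The normalized exponent at $(\frac14,1)$ is $s^{1/4}+(|t|-it)/2$.

In both cases $S$ and $L$ are independent, and Theorem~\ref{transfer} gives the stated laws. Finally, for $X_n$ and $u=1$, we have $F\sim2(1-4z)^{-1/4}$ and $\partial_uF=zC'F^2\sim(1-4z)^{-1}$. Singularity analysis gives the mean.
\end{proof}

So the mean of $X_n$ is much larger than its typical value. Even in a small unweighted grammar, the moments can indicate the wrong scale.

\section{Conclusion}

The Gaussian, map-Airy, beta, and Mittag-Leffler laws of composition schemes belong to a single family. Together with the Boltzmann laws, this family describes every phase of every aperiodic specification built from algebraic series. For context-free specifications, the rules~\eqref{sumrule} and~\eqref{rootrule} generate the exponents, and Theorem~\ref{cf} gives the exact list of limit laws.

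Our theorems concern convergence in distribution. Convergence of moments fails in general, by Corollary~\ref{forests}, and we have not proved local limit theorems for the continuous phases. The converse in Theorem~\ref{cf} uses real weights, and we leave open which constants can occur with integer weights. Outer functions with logarithmic or essential singularities also lie outside our framework.

\end{document}
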